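# Sharp Error Estimates for Discrete Fracture Models of Darcy Flow, Uniformly in the Conductivity Contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Darcy flow in a porous medium with an immersed, curved fracture of aperture $\varepsilon a$. Here $a\ge0$ is any Lipschitz function, so the fracture may close at tips. We prove that a single discrete fracture model approximates the pressure with an error of order $\varepsilon$, in $H^1$ up to the fracture and uniformly in the conductivity contrast. The conductivity matrices have to be Lipschitz along the fracture, but need no regularity in the normal direction. For the contrast $\varepsilon^\alpha$, we deduce optimal convergence rates for the five limit models of Hörl and Rohde. For bounded measurable conductivities, the error still tends to zero uniformly in the contrast. We also remove a restriction on the fracture source in the barrier regime, where a limit with inhomogeneous Neumann conditions appears.

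## 1. Introduction

Fractures govern the flow of groundwater, geothermal fluids and stored gas in many rocks. They are too thin to be meshed, so simulations replace them by hypersurfaces with coupling conditions. A fracture can be a conduit or a barrier, and its aperture usually shrinks to zero at its tips. One therefore wants a bound on the modeling error that holds for every conductivity contrast and does not deteriorate at the tips.

We briefly review earlier work and refer to [3] for a survey. Averaging across the fracture leads to the models of Martin, Jaffré and Roberts [12], which are studied for immersed fractures in [1]. Rigorous limits of vanishing aperture go back to [14, 15]; see [11] for unsaturated flow and [9] for poroelasticity. Hörl and Rohde [10] treat a curved fracture with width-to-length ratio $\varepsilon$, contrast $\varepsilon^\alpha$ and a source of size $\varepsilon^\beta$, $\beta\ge-1$. They prove convergence, without a rate, to one of five limit models. For $\alpha>1$ they require $2\beta\ge\alpha-3$. Error estimates for flat fractures of constant aperture are given in [4, 8], and the passage from a resistive to a perfect interface is quantified in [7].

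The closest quantitative result is due to Dapogny and Vogelius [6]. For a layer of constant width and constant scalar conductivity around a closed plane curve, they bound the error away from the layer uniformly in the conductivity. Charnley and Vogelius [5] extend the validity of that approximation to open curves. For layers that end abruptly, see also [2].

In this paper, we compare the full-dimensional pressure $p$ with the solution $u$ of one discrete fracture model. Our main result, Theorem 4.3, is the estimate
$$\|p-u\|_{H^1(\text{bulk})}\le C\varepsilon\,\|q^\varepsilon\|_{L^2(\Omega)}$$
for all sources $q^\varepsilon$, with $C$ independent of the contrast. It holds in every dimension, for heterogeneous anisotropic conductivities, and with no assumption on the set where the aperture vanishes. The contrast may also vary along the fracture. For bulk sources, the five limit models of [10] are then attained at the rate $\varepsilon^\gamma$, where
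$$\gamma=\min\{1,|\alpha+1|,|\alpha-1|\}\quad(\alpha\ne\pm1),\qquad \gamma=1\quad(\alpha=\pm1).\tag{1.1}$$
Both the order $\varepsilon$ and the exponent $\gamma$ are optimal. For bounded measurable conductivities, we prove convergence in operator norm, uniformly in the contrast, and we remove the condition $2\beta\ge\alpha-3$.

The change of coordinates and the effective conductivities come from [10]. The idea of using contrast-independent regularity of the reduced problem comes from [6]. The reduced solution is singular at the tips, but Nirenberg's difference quotients [13], taken along tangential fields of length $a$, give exactly the regularity that is needed. A shear along similar fields removes the off-diagonal conductivities. A weighted estimate inside the fracture handles sources whose energy is unbounded.

Our results have three restrictions. Unlike [10], we do not treat fractures that reach the outer boundary. The rates need tangential regularity of the conductivities. For $|\alpha|>1$, the rates towards the limit models also need nondegenerate tips.

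Section 2 introduces the two models, and Section 3 contains the a-priori estimates. The uniform error estimate is proved in Section 4. Section 5 treats the limit models, rough conductivities and optimality. Geometric facts are collected in Appendix A.

## 2. Full-Dimensional Model and Geometry

We state the problem in Section 2.1, move it to fixed domains in Section 2.2, and introduce the discrete fracture model in Section 2.3.

### 2.1. Full-Dimensional Model

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain. Let $H^1_D(\Omega)$ consist of the $H^1$ functions that vanish on a fixed set $\partial_D\Omega\subset\partial\Omega$ of positive measure.

Let $\Sigma$ be the boundary of a bounded $C^2$ domain, with unit normal $N$ and $\Pi=I-N\otimes N$. Fix $r>0$ below the reach of $\Sigma$, and write $(x,s)$ for the point $x+sN(x)$, where $x\in\Sigma$ and $|s|\le r$. Functions on $\Sigma$ are extended constantly in $s$. The tangential gradient in $x$ is $\nabla_\Gamma=(\partial_1,\dots,\partial_n)$.

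Let $a_\pm\in C^{0,1}(\Sigma)$ satisfy $a:=a_++a_-\ge0$, and put
$$h=\varepsilon a,\qquad \Gamma=\{a>0\},\qquad \Omega_f^\varepsilon=\{(x,s):x\in\Gamma,\ -\varepsilon a_-<s<\varepsilon a_+\}.$$
We assume that $\Gamma\neq\emptyset$ and that the fracture is immersed:
$$Z:=\{(x,s):x\in\operatorname{supp}a_+\cup\operatorname{supp}a_-,\ |s|\le r\}\subset\Omega .$$
Given a conductivity $K^\varepsilon$ and a source $q^\varepsilon\in L^2(\Omega)$, the Darcy problem is the following.

Find $p^\varepsilon\in H^1_D(\Omega)$ such that
$$\int_\Omega K^\varepsilon\nabla p^\varepsilon\cdot\nabla v=\int_\Omega q^\varepsilon v\qquad\text{for all }v\in H^1_D(\Omega).\tag{2.1}$$

### 2.2. Full-Dimensional Problem with $\varepsilon$-Independent Domains

Let $B=\Omega\setminus\overline\Gamma$ and $Q=\Gamma\times(0,1)$. For small $\varepsilon$, the bulk and the fracture are parameterized over $B$ and $Q$ by
$$T_b(x,s)=\bigl(x,\,s\pm\varepsilon a_\pm(1-|s|/r)\bigr)\quad(0<\pm s<r),\qquad T_f(x,t)=(x,\,-\varepsilon a_-+th),$$
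with $T_b=\mathrm{id}$ outside $Z$. As in [10], the conductivity is prescribed by
$$K^\varepsilon\circ T_b=K_b,\qquad K^\varepsilon\circ T_f=\kappa K_f .$$
The matrices $K_b$ and $K_f$ are measurable and symmetric, with eigenvalues in $[\lambda^{-1},\lambda]$. The *contrast* $\kappa$ is a function on $\Gamma$ with positive lower and upper bounds. These bounds do not enter our estimates.

We write $\|\cdot\|$ for the norm of $L^2(B)$. On $Q$ we use
$$Dv=\nabla_\Gamma v+h^{-1}\partial_tv\,N,\qquad \|f\|_h^2=\int_Qh|f|^2 .$$
A function $v\in H^1(B)$ has traces $v_\pm$ from the sides $\pm s>0$. Put $[v]=v_+-v_-$ and $\{v\}=\frac12(v_++v_-)$. Let $H$ be the space of $v\in H^1(B)$ with $v=0$ on $\partial_D\Omega$ and $[v]=0$ a.e. on $\overline\Gamma\setminus\Gamma$, equipped with the $H^1(B)$ norm. Let
$$V=\bigl\{(v,v_f)\in H\times H^1_{\rm loc}(Q):\ \|Dv_f\|_h<\infty,\ v_f(\cdot,0)=v_-,\ v_f(\cdot,1)=v_+\bigr\},$$
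with $\|v\|_V^2=\|\nabla v\|^2+\|\kappa^{1/2}Dv_f\|_h^2$. We denote a pair by its bulk part.

Pull-back identifies $H^1_D(\Omega)$ with $V$, as in [10, Lemma 3.2]. Indeed, the matching conditions make the glued function absolutely continuous on almost every line nearly parallel to $N$.

Let $\mathcal L$ be the set of $v\in H$ that are Lipschitz on either side of $\Sigma$ near $Z$ and for which $[v]/a$ is bounded. By mollification in $\Omega$, the pairs with bulk part in $\mathcal L$ are dense in $V$.

We have $\nabla T_b=I+O(\varepsilon)$. The map $T_f$ has Jacobian $h(1+O(\varepsilon))$, and it transforms the gradient into $(I+O(\varepsilon))D$. Hence (2.1) becomes the following problem.

Find $p\in V$ such that, for all $v\in V$,
$$\mathcal A^\varepsilon(p,v):=\int_BA_b\nabla p\cdot\nabla v+\int_Q\kappa h\,A_fDp_f\cdot Dv_f=\int_Bq_bv+\int_Qh\,q_fv_f.\tag{2.2}$$

Here $A_i=M_i^{\rm t}K_iM_i$, where $M_i=I+O(\varepsilon)$ depends only on the geometry. The sources $q_b,q_f$ are the pull-backs of $q^\varepsilon$, with the factors $1+O(\varepsilon)$ from the Jacobians absorbed. Thus $\|q_b\|+\|q_f\|_h\simeq\|q^\varepsilon\|_{L^2(\Omega)}$. We also use
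$$|q_f|_*:=\varepsilon^{1/2}\|q_f\|_h .$$
In the scaling of [10], $\kappa=\varepsilon^\alpha$ and $|q_f|_*\simeq\varepsilon^{\beta+1}$.

Let $C_P$ be a constant such that
$$\|v\|^2\le C_P^2\Bigl(\|\nabla v\|^2+\int_\Gamma\kappa h^{-1}[v]^2\Bigr)\qquad\text{for all }v\in H.\tag{P}$$
By the usual compactness argument, $C_P$ is independent of $\varepsilon$ and $\kappa$ if $\kappa\ge\varepsilon$. It is independent of $\varepsilon$ and of all $\kappa$ under the assumption

**(A)** every component of $B$ borders on a part of $\partial_D\Omega$ of positive measure.

This includes every fracture that does not separate $\Omega$. The constants in $\lesssim$ and $O(\cdot)$ depend only on the geometry, $\lambda$ and $C_P$.

**Definition 2.1.** Let $\Lambda\ge1$. The data are *$\Lambda$-regular* if $K_b(\cdot,s)$, $K_f(\cdot,t)$ and $\kappa$ are locally Lipschitz on $\Gamma$ for $0<|s|<r$ and $0<t<1$, and
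$$a|\nabla_\Gamma K_b|+a|\nabla_\Gamma K_f|+a\,|\nabla_\Gamma\kappa|/\kappa\le\Lambda .$$

Nothing is required in the normal direction. All constant contrasts are admissible with the same $\Lambda$, and so is the cubic law $\kappa=\kappa_0+\kappa_1a^2$ with arbitrary $\kappa_0,\kappa_1>0$.

### 2.3. Discrete Fracture Model

Put $k=K_fN\cdot N$, $b=k^{-1}\Pi K_fN$ and $S=\Pi K_f\Pi-k\,b\otimes b$. For tangent vectors $\xi,\xi'$ and real $z,z'$,
$$K_f(\xi+zN)\cdot(\xi'+z'N)=S\xi\cdot\xi'+k\,(z+b\cdot\xi)(z'+b\cdot\xi').\tag{2.3}$$
Choosing $z=-b\cdot\xi$ shows that $S\xi\cdot\xi\ge\lambda^{-1}|\xi|^2$. Define
$$\bar S=\int_0^1S\,dt,\qquad \bar k=\Bigl(\int_0^1k^{-1}dt\Bigr)^{-1},\qquad \omega(x,t)=\bar k\int_0^tk^{-1}\,dt',$$
$$g_+=h\int_0^1\omega\,q_f\,dt,\qquad g_-=h\int_0^1(1-\omega)\,q_f\,dt,\qquad g=g_++g_- .$$
With $F=K_b\nabla u\cdot N$, the model consists of $-\operatorname{div}(K_b\nabla u)=q_b$ in $B$, the outer boundary conditions, and
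$$-\operatorname{div}_\Gamma(\kappa h\bar S\nabla_\Gamma\{u\})=[F]+g,\qquad \{F\}=\kappa h^{-1}\bar k[u]-\tfrac12(g_+-g_-)\qquad\text{on }\Gamma .$$
This is the model of [12] with closure parameter $\frac12$, with the effective conductivities of [10] and a weighted splitting of the source. Let $W$ be the space of $v\in H$ with $\{v\}\in H^1_{\rm loc}(\Gamma)$ and
$$\|v\|_W^2:=\|\nabla v\|^2+\int_\Gamma\kappa h|\nabla_\Gamma\{v\}|^2+\int_\Gamma\kappa h^{-1}[v]^2<\infty .$$

Find $u\in W$ such that, for all $v\in W$,
$$\mathcal A^0(u,v):=\int_BK_b\nabla u\cdot\nabla v+\int_\Gamma\kappa h\bar S\nabla_\Gamma\{u\}\cdot\nabla_\Gamma\{v\}+\int_\Gamma\kappa h^{-1}\bar k[u][v]=\ell(v),\tag{2.4}$$
where $\ell(v)=\int_Bq_bv+\int_\Gamma(g_+v_++g_-v_-)$.

We have $\mathcal L\subset W$. By (P), $\|v\|_H\lesssim\|v\|_V$ and $\|v\|_H\lesssim\|v\|_W$. So (2.2) and (2.4) are uniquely solvable.

## 3. A-Priori Estimates

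This section provides trace inequalities, a regularity estimate for (2.4), and an estimate for the pressure inside the fracture.

### 3.1. Trace Inequalities

For $0<\eta\le\eta_0:=r/\|a\|_\infty$ and $v\in H$, define $v^\eta_\pm(x,t)=v(x,\pm\eta a(x)t)$ on $Q$.

**Lemma 3.1.** (i) *We have $\int_Q\eta a|v^\eta_\pm|^2\lesssim\|v\|^2$ and*
$$\int_Q\eta a|\nabla_\Gamma v^\eta_\pm|^2+\int_Q(\eta a)^{-1}\bigl(|\partial_tv^\eta_\pm|^2+|v^\eta_\pm-v_\pm|^2\bigr)\lesssim\|\nabla v\|^2 .$$
(ii) *There is $f_\eta\in L^2(B)$ with $\|f_\eta\|\lesssim\eta^{-1/2}|q_f|_*$ and*
$$\Bigl|\int_\Gamma(g_+v_++g_-v_-)-\int_Bf_\eta v\Bigr|\lesssim\eta^{1/2}|q_f|_*\|\nabla v\|\qquad\text{for all }v\in H.$$

*Proof.* For (i), substitute $s=\pm\eta at$ and use the Poincaré inequality in $t$. For (ii), note that $\int_\Gamma g_\pm^2/a\le|q_f|_*^2$. Let $f_\eta$ represent the functional $v\mapsto\int_Q(g_+v_+^\eta+g_-v_-^\eta)$. Both bounds follow from (i) and the Cauchy–Schwarz inequality. ∎

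### 3.2. Tangential Regularity

Fix $\zeta\in C_c^\infty(-r,r)$ with $\zeta(0)=1$, and let $X_j=\zeta(s)\,a(x)\,(\Pi e_j)\cdot\nabla$. Flows of size $m$ are defined in Lemma A.1.

**Proposition 3.2.** *Let the data be $\Lambda$-regular, let $q_f=0$, and put $\mathcal N=\|u\|_W+\|q_b\|$. For every flow $\Phi_t$ of size $m$,*
$$\|u\circ\Phi_t-u\|_W\lesssim m\Lambda\mathcal N .\tag{3.1}$$
*Moreover, $X_ju\in W$, and*
$$\|X_ju\|_W+\|X_j(K_b\nabla u)\|\lesssim\Lambda\mathcal N,\tag{3.2}$$
$$\int_\Gamma\kappa h\Bigl(h^2|\nabla_\Gamma^2\{u\}|^2+|\nabla_\Gamma[u]|^2\Bigr)\lesssim\varepsilon^2\Lambda^2\mathcal N^2 .\tag{3.3}$$

*Proof.* By Lemma A.1, composition with $\Phi=\Phi_t$ preserves $W$. It changes each weight and coefficient in (2.4) by a relative amount $O(m\Lambda)$. A change of variables therefore gives
$$\mathcal A^0(u\circ\Phi,v)=\mathcal A^0(u,v\circ\Phi^{-1})+O(m\Lambda)\|u\|_W\|v\|_W .$$
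Hence
$$\mathcal A^0(u\circ\Phi-u,v)=\int_Bq_b\,(v\circ\Phi^{-1}-v)+O(m\Lambda)\|u\|_W\|v\|_W\lesssim m\Lambda\mathcal N\|v\|_W .$$
Taking $v=u\circ\Phi-u$ proves (3.1). With Lemma A.1, it also follows that $\|(K_b\nabla u)\circ\Phi-K_b\nabla u\|\lesssim m\Lambda\mathcal N$.

The flow of $X_j$ at time $m$ is a flow of size $m$. Divide both estimates by $m$ and pass to weak limits as $m\to0$. This gives (3.2).

The traces of the difference quotients converge weakly in $L^2(\Gamma)$. Hence $\{X_ju\}=a\,\partial_j\{u\}$ and $[X_ju]=a\,\partial_j[u]$ as distributions on $\Gamma$. So $\{u\}\in H^2_{\rm loc}(\Gamma)$ and $[u]\in H^1_{\rm loc}(\Gamma)$. Now (3.3) follows from (3.2), since $h=\varepsilon a$ and $\nabla_\Gamma a$ is bounded. ∎

### 3.3. Pressure Profile in the Fracture

The next estimate involves only the $H$ norm of the bulk pressure, so it remains useful for arbitrarily small $\kappa$. From now on, $c_0>0$ is a small constant that depends only on the geometry and $\lambda$.

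**Proposition 3.3.** *Let $\tilde K_f$ and $\kappa$ be $\Lambda$-regular, where $\tilde K_f$ has the same ellipticity bounds as $K_f$ and $\varepsilon\Lambda\le c_0$. Put $E=|K_f-\tilde K_f|$. Suppose that $y\in V$ satisfies $\mathcal A^\varepsilon(y,(0,\varphi))=\int_Qhf\varphi$ whenever $(0,\varphi)\in V$. Then*
$$\|y_f-y_--\omega[y]\|_h\lesssim\bigl(\varepsilon\Lambda+\varepsilon^{1/2}\|E\|_{L^{2n}(Q)}\bigr)\|y\|_H+\|h^2\kappa^{-1}f\|_h .$$

*Proof.* Until the last paragraph, $k,\bar k,b,\omega$ refer to $\tilde K_f$. Put
$$y^\downarrow=y_-^\varepsilon(x,t),\qquad y^\uparrow=y_+^\varepsilon(x,1-t),\qquad w=y^\uparrow-y^\downarrow,\qquad y^1=y^\downarrow+\omega w .$$
Then $Dy^1=R+h^{-1}w(\bar k/k)N$, where $R=(1-\omega)Dy^\downarrow+\omega Dy^\uparrow+w\nabla_\Gamma\omega$. By Lemma 3.1(i),
$$\|w\|_h+\|Dw\|_h\lesssim\|y\|_H,\qquad\|aR\|_h\lesssim\Lambda\|y\|_H .$$
Moreover $\|w/h\|_h<\infty$, because $\int_\Gamma[y]^2/h<\infty$. So $z=y_f-y^1$ satisfies $(0,z)\in V$.

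Let $\Theta=\|aDz\|_h$. The Poincaré inequality in $t$ gives $\|z\|_h\le\varepsilon\Theta$. We test with $\varphi=a^2z/\kappa$. Since $|\kappa D\varphi-a^2Dz|\lesssim\Lambda a|z|$ and $\varepsilon\Lambda\le c_0$, we have $\|\kappa D\varphi/a\|_h\lesssim\Theta$ and
$$\Theta^2\lesssim\int_Q\kappa hA_fDz\cdot D\varphi=\int_Qhf\varphi-\int_Q\kappa hA_fR\cdot D\varphi-\int_Q\kappa w\,\frac{\bar k}{k}\,A_fN\cdot D\varphi .$$
The first two terms on the right are $\lesssim\Theta\,(\varepsilon\|a^2f/\kappa\|_h+\Lambda\|y\|_H)$. Replacing $A_f$ by $\tilde K_f$ in the third term costs $\lesssim\Theta\,(\|w\|_h+\varepsilon^{-1}\|Ew\|_h)$. Since $\tilde K_fN=k(N+b)$, what remains is
$$\int_Q\kappa\bar k\,w\,(h^{-1}\partial_t\varphi+b\cdot\nabla_\Gamma\varphi)=-\int_Q\varphi\,\bigl(\kappa\bar k\,h^{-1}\partial_tw+\operatorname{div}_\Gamma(\kappa\bar k\,w\,b)\bigr).$$
The integration by parts in $x$ is justified by Lemma A.2(i). The last integral is bounded by a constant times
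$$\int_Qh\,\frac{|z|}{\varepsilon}\,\bigl(a|Dw|+\Lambda|w|\bigr)\lesssim\Theta\Lambda\|y\|_H .$$
Altogether,
$$\|z\|_h\le\varepsilon\Theta\lesssim\varepsilon\Lambda\|y\|_H+\|Ew\|_h+\|h^2\kappa^{-1}f\|_h .$$

By Lemma 3.1(i), $y^\downarrow$ and $y^\uparrow$ differ from $y_-$ and $y_+$ by $O(\varepsilon)\|\nabla y\|$ in $\|\cdot\|_h$. The functions $\omega$ for $K_f$ and for $\tilde K_f$ differ by $O(\int_0^1E\,dt)$. It therefore remains to bound $\|E[y]\|_h$. By Hölder's inequality and the trace embedding of $H$ into $L^{2n/(n-1)}(\Gamma)$, it is $\lesssim\varepsilon^{1/2}\|E\|_{L^{2n}}\|y\|_H$. ∎

## 4. Uniform Error Estimates

We first treat sources in the bulk and then reduce the general case to this one.

### 4.1. Sources in the Bulk

Let $\Psi_t$ be the flow of Lemma A.1 for the field $Y=hb$. It has size $\varepsilon$. For $v\in V$, define $v^\sharp$ by
$$v^\sharp=v\circ\Psi_1\ \text{ for }0<s<r,\qquad v^\sharp=v\ \text{ elsewhere in }B,\qquad v_f^\sharp(x,t)=v_f(\Psi_t(x),t).$$
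The traces still match. For $u\in W$ as in Proposition 3.2, let $\mathcal Ju=(u,\ u_-+\omega[u])$.

**Proposition 4.1.** *Let the data be $\Lambda$-regular, $\varepsilon\Lambda\le c_0$ and $q_f=0$. Then*
$$\|p^\sharp-\mathcal Ju\|_V+\|p-u\|_H\lesssim\varepsilon\Lambda\|q_b\| .$$

*Proof.* *Step 1: removal of the off-diagonal terms.* The map $(x,t)\mapsto(\Psi_t(x),t)$ is bi-Lipschitz on $Q$. Evaluating the right-hand sides at $(\Psi_t(x),t)$, we have
$$\partial_tv_f^\sharp=\partial_tv_f+hb\cdot\nabla_\Gamma v_f,\qquad\nabla_\Gamma v_f^\sharp=(I+O(\varepsilon\Lambda))\nabla_\Gamma v_f .$$
So $v\mapsto v^\sharp$ is a bijection of $V$ with $\|v^\sharp\|_V\simeq\|v\|_V$. Define
$$\mathcal A^1(y,v)=\int_BK_b\nabla y\cdot\nabla v+\int_Q\kappa h\,S\nabla_\Gamma y_f\cdot\nabla_\Gamma v_f+\int_Q\kappa h^{-1}k\,\partial_ty_f\,\partial_tv_f .$$
By (2.3) and Lemma A.1,
$$\mathcal A^\varepsilon(y,v)=\mathcal A^1(y^\sharp,v^\sharp)+O(\varepsilon\Lambda)\|y\|_V\|v\|_V,\qquad\|v^\sharp-v\|\lesssim\varepsilon\|\nabla v\|.$$
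Therefore, for all $v\in V$,
$$\Bigl|\mathcal A^1(p^\sharp,v)-\int_Bq_bv\Bigr|\lesssim\varepsilon\Lambda\,(\|p\|_V+\|q_b\|)\,\|v\|_V .\tag{4.1}$$

*Step 2: consistency.* Write $(\mathcal Ju)_f=\{u\}+e$ with $e=(\omega-\frac12)[u]$. Since $a|\nabla_\Gamma\omega|\lesssim\Lambda$, (3.3) gives
$$\|\kappa^{1/2}\nabla_\Gamma e\|_h\lesssim\varepsilon\Lambda\mathcal N .\tag{4.2}$$
Also $k\,\partial_te=\bar k[u]$. Hence $\mathcal Ju\in V$ and $\|\mathcal Ju\|_V\lesssim\mathcal N$.

Let $v\in V$ have its bulk part in $\mathcal L$, so that it is admissible in (2.4). The bulk terms and the normal terms of $\mathcal A^1(\mathcal Ju,v)$ and $\mathcal A^0(u,v)$ agree exactly. With $G=\kappa hS\nabla_\Gamma\{u\}$, we obtain
$$\mathcal A^1(\mathcal Ju,v)-\int_Bq_bv=\int_Q\kappa hS\nabla_\Gamma e\cdot\nabla_\Gamma v_f+\int_QG\cdot\nabla_\Gamma(v_f-\{v\}).$$
The first integral is $\lesssim\varepsilon\Lambda\mathcal N\|v\|_V$ by (4.2). In the second we integrate by parts, using Lemma A.2(i). We have
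$$|\operatorname{div}_\Gamma G|\lesssim\kappa h\bigl(|\nabla^2_\Gamma\{u\}|+\Lambda a^{-1}|\nabla_\Gamma\{u\}|\bigr).$$
So (3.3) and the Poincaré inequality in $t$ yield
$$\int_Qh\kappa^{-1}|\operatorname{div}_\Gamma G|^2\lesssim\varepsilon^2\Lambda^2\mathcal N^2,\qquad\int_Q\kappa h^{-1}|v_f-\{v\}|^2\le\|v\|_V^2 .$$
The weights cancel in the Cauchy–Schwarz inequality. By density,
$$\Bigl|\mathcal A^1(\mathcal Ju,v)-\int_Bq_bv\Bigr|\lesssim\varepsilon\Lambda\mathcal N\|v\|_V\qquad\text{for all }v\in V.\tag{4.3}$$

*Step 3: conclusion.* Take $v=p^\sharp-\mathcal Ju$ in (4.1) and (4.3). Use $\|p\|_V\lesssim\mathcal N+\|v\|_V$, and absorb the last term for small $c_0$. This gives $\|p^\sharp-\mathcal Ju\|_V\lesssim\varepsilon\Lambda\mathcal N$.

In the bulk, $(p-u)^\sharp=(p^\sharp-u)-(u^\sharp-u)$. The last difference is $u\circ\Psi_1-u$ for $0<s<r$ and zero elsewhere, so (3.1) applies to it. Thus
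$$\|\nabla(p-u)\|\lesssim\varepsilon\Lambda\mathcal N .\tag{4.4}$$
Finally, (P) gives $\mathcal N\lesssim\|q_b\|$ and the corresponding $L^2$ bounds for both differences. ∎

### 4.2. General Sources

Let $p'\in V$ solve $\mathcal A^\varepsilon(p',v)=\ell(v)$ for all $v\in V$.

**Lemma 4.2.** *With $\tilde K_f$, $\kappa$, $\Lambda$ and $E$ as in Proposition 3.3,*
$$\|p-p'\|_H\lesssim\bigl(\varepsilon\Lambda+\varepsilon^{1/2}\|E\|_{L^{2n}}\bigr)\|q_f\|_h .$$

*Proof.* Let $L\in H^*$ have norm one, and let $y\in V$ solve $\mathcal A^\varepsilon(y,v)=L(v)$ for all $v\in V$. Then $\|y\|_H\lesssim1$. By symmetry and the definition of $g_\pm$,
$$L(p-p')=\mathcal A^\varepsilon(p-p',y)=\int_Qh\,q_f\,(y_f-y_--\omega[y]).$$
Apply Proposition 3.3 with $f=0$. ∎

We can now prove the main result.

**Theorem 4.3.** *Let the data be $\Lambda$-regular and $\varepsilon\Lambda\le c_0$. For every $q^\varepsilon\in L^2(\Omega)$, the solutions of (2.2) and (2.4) satisfy*
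$$\|p-u\|_{H^1(B)}\le C\varepsilon\Lambda\,\|q^\varepsilon\|_{L^2(\Omega)},$$
$$\|p_f-u_--\omega[u]\|_h\le C\varepsilon\Lambda\,\|q^\varepsilon\|_{L^2(\Omega)}+C\|h^2\kappa^{-1}q_f\|_h .$$
*The constant $C$ depends only on the geometry, $\lambda$ and $C_P$. In particular, under (A) it is the same for all contrasts.*

*Proof.* Lemma 4.2 with $E=0$ allows us to replace $p$ by $p'$. Next, replace $\ell$ in both problems by the bulk source $q_b+f_\varepsilon$ from Lemma 3.1(ii). This changes each solution by $O(\varepsilon)\|q_f\|_h$ in $H$, and $\|f_\varepsilon\|\lesssim\|q_f\|_h$. Proposition 4.1 now gives the first estimate.

In particular, $\|p\|_H\lesssim\|q^\varepsilon\|_{L^2(\Omega)}$. The second estimate follows from Proposition 3.3 with $y=p$ and $f=q_f$, the first estimate, and the trace inequality. ∎

**Corollary 4.4.** *Let $\kappa$ be constant. Let $K_b$ and $K_f$ be $\mu$-Hölder continuous in $x\in\Gamma$, uniformly in $s$ and $t$, where $0<\mu\le1$. Then $\|p-u\|_H\le C\varepsilon^\mu\|q^\varepsilon\|_{L^2(\Omega)}$ for small $\varepsilon$, where $C$ depends on $\kappa$ only through $C_P$.*

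*Proof.* Take a Lipschitz partition of unity $(\phi_i)$ on $\Gamma$ at scale $\varepsilon$, and points $x_i\in\Gamma\cap\operatorname{supp}\phi_i$. Over $\Gamma$, put $\tilde K(x,\cdot)=\sum_i\phi_i(x)K(x_i,\cdot)$ for $K=K_b,K_f$. Then $|K-\tilde K|\le C\varepsilon^\mu$, and $\tilde K$ is $\Lambda$-regular with $\Lambda\le C\varepsilon^{\mu-1}$.

Reduce to bulk sources as in the proof of Theorem 4.3. For such sources, replacing $K$ by $\tilde K$ changes both solutions by $O(\varepsilon^\mu)\|q_b\|$ in the energy norm. Now apply Proposition 4.1. ∎

**Remark 4.5.** The constant in (4.4) does not involve $C_P$. Suppose that a closed fracture encloses a region without Dirichlet boundary, that $q_f=0$, and that $q_b$ has mean zero in that region. Then $\mathcal N\le C\|q_b\|$ for all $\kappa$. So the gradient estimate is uniform in the contrast in this case too.

## 5. Limit Models

In Sections 5.1–5.5, let $\kappa=\varepsilon^\alpha$ and let the data be $\Lambda$-regular. Constants may now depend on $\Lambda$. We assume (A) only if $\alpha>1$. With $\sigma=\kappa\varepsilon$ and $\tau=\kappa/\varepsilon$, we have $\mathcal A^0=\mathcal A_b+\sigma\mathcal A_\parallel+\tau\mathcal A_\perp$, where $\mathcal A_b$ is the bulk term and
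$$\mathcal A_\parallel(u,v)=\int_\Gamma a\bar S\nabla_\Gamma\{u\}\cdot\nabla_\Gamma\{v\},\qquad\mathcal A_\perp(u,v)=\int_\Gamma a^{-1}\bar k[u][v].$$
In each case below, we give the interface conditions, a space $H_*$ and a form $\mathcal A_*$. The limit problem is the following.

Find $p^*\in H_*$ such that $\mathcal A_*(p^*,v)=\ell(v)$ for all $v\in H_*$.

We write $F=K_b\nabla p^*\cdot N$. With $\gamma$ from (1.1), we shall prove
$$\|p-p^*\|_H\lesssim\varepsilon^\gamma\|q_b\|+\varepsilon^{\gamma/2}|q_f|_* .\tag{5.1}$$
In the scaling of [10], $g_\pm$ is independent of $\varepsilon$ for $\beta=-1$, up to the Jacobian factors. For $\beta>-1$, it can be dropped at the cost $O(\varepsilon^{\beta+1})$.

In Cases I and V, we use the following assumption.

**(N)** $\Gamma$ is connected. It either has no boundary, or it is a Lipschitz domain in $\Sigma$ and $a\gtrsim\operatorname{dist}(\cdot,\partial\Gamma)$.

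Two lemmas serve all cases.

**Lemma 5.1.** *If $\|u-p^*\|_H\lesssim\varepsilon^\gamma\|q_b\|$ whenever $q_f=0$, then (5.1) holds for all sources.*

*Proof.* Use Lemma 3.1(ii) in both problems, with $\eta=\eta_0\varepsilon^\gamma$. This gives
$$\|u-p^*\|_H\lesssim\varepsilon^\gamma\bigl(\|q_b\|+\eta^{-1/2}|q_f|_*\bigr)+\eta^{1/2}|q_f|_* .$$
Theorem 4.3 adds the error $\varepsilon\|q_b\|+\varepsilon^{1/2}|q_f|_*$, and $\gamma\le1$. ∎

In the proofs of Theorems 5.3–5.7, we may therefore assume $q_f=0$ and $\|q_b\|=1$.

**Lemma 5.2.** *Let $q_f=0$ and $\|q_b\|=1$.*

(i) *$|\mathcal A_\parallel(u,v)|\lesssim\|v\|_H$ for all $v\in\mathcal L$.*

(ii) *There is $z\in H$ with $[z]=[u]$ and $\{z\}=0$ on $\Gamma$, and $\|z\|_H\lesssim\tau^{-1}$.*

*Proof.* (i) Let $U=\sum_j\bar Se_j\,X_ju$. Then $|U|\lesssim a|\nabla u|$ and $|\nabla U|\lesssim\sum_j|\nabla X_ju|+|\nabla u|$. By (3.2) and Lemma A.2(ii), $\|U\|_H\lesssim1$. The mean trace of $U$ is $a\bar S\nabla_\Gamma\{u\}$ on $\Gamma$ and zero elsewhere. So this field is bounded in $H^{1/2}(\Sigma)$. The claim follows because $\nabla_\Gamma$ maps $H^{1/2}(\Sigma)$ boundedly into $H^{-1/2}(\Sigma)$.

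(ii) Let $P=K_b\nabla u$ and $f=\zeta a\,P\cdot N$. By (3.2), the tangential derivatives of $f$ are bounded in $L^2$ on either side of $\Gamma$. So is the normal derivative, because
$$\zeta a\,N\cdot\partial_sP=\zeta a\operatorname{div}P-\sum_jX_jP_j=-\zeta a\,q_b-\sum_jX_jP_j .$$
Thus $\|f\|_H\lesssim1$ by Lemma A.2(ii).

Test (2.4) with $\frac12\operatorname{sign}(s)\,\psi(x)\,(1-|s|/\eta)_+$, where $\psi$ is Lipschitz with compact support in $\Gamma$, and let $\eta\to0$. This gives $\{f\}=\tau\bar k[u]$. Now take
$$z=\operatorname{sign}(s)\,\frac{f(x,s)+f(x,-s)}{4\tau\bar k}.$$
Its norm is $\lesssim\tau^{-1}$ by Lemma A.2(ii), since $|f|\lesssim a|\nabla u|$ and $a|\nabla_\Gamma\bar k|\lesssim1$. ∎

### 5.1. Case I: $\alpha<-1$

The pressure is continuous across $\Gamma$. On each component of $\Gamma$, it is constant and $[F]+g$ has integral zero. Here $H_*=\{v\in W:[v]=0,\ \nabla_\Gamma\{v\}=0\}$ and $\mathcal A_*=\mathcal A_b$.

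**Theorem 5.3.** *Under (N), estimate (5.1) holds with $\gamma=\min\{1,-\alpha-1\}$.*

*Proof.* Let $\Theta^2=\mathcal A_\parallel(u,u)$. By Lemma A.3, there is $e\in H^1_0(\Omega)$ with $\|e\|_H\lesssim\Theta$ such that $\{u\}-e$ is constant on $\Gamma$. Testing (2.4) with $e$ gives $\sigma\Theta^2=\ell(e)-\mathcal A_b(u,e)\lesssim\Theta$. Hence $\|e\|_H\lesssim\sigma^{-1}$.

Now $u-z-e\in H_*$, and $\mathcal A_b(u-z-e-p^*,v)=-\mathcal A_b(z+e,v)$ for $v\in H_*$. So $\|u-p^*\|_H\lesssim\sigma^{-1}+\tau^{-1}$. ∎

### 5.2. Case II: $\alpha=-1$

The conditions are $[p^*]=0$ and $-\operatorname{div}_\Gamma(a\bar S\nabla_\Gamma p^*)=[F]+g$. Here $H_*=\{v\in W:[v]=0\}$ and $\mathcal A_*=\mathcal A_b+\mathcal A_\parallel$.

**Theorem 5.4.** *Estimate (5.1) holds with $\gamma=1$.*

*Proof.* We have $u-z\in H_*$, and $\mathcal A_*(u-z-p^*,v)=-\mathcal A_b(z,v)$ for $v\in H_*$. So $\|u-p^*\|_H\lesssim\tau^{-1}=\varepsilon^2$. ∎

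### 5.3. Case III: $\alpha\in(-1,1)$

The conditions are $[p^*]=0$ and $[F]+g=0$. Here $H_*=H^1_D(\Omega)$ and $\mathcal A_*=\mathcal A_b$.

**Theorem 5.5.** *Estimate (5.1) holds with $\gamma=1-|\alpha|$.*

*Proof.* Again $u-z\in H_*$. For $v$ in the dense set $\mathcal L\cap H_*$,
$$\mathcal A_b(u-z-p^*,v)=-\sigma\mathcal A_\parallel(u,v)-\mathcal A_b(z,v).$$
Lemma 5.2 gives $\|u-p^*\|_H\lesssim\sigma+\tau^{-1}$. ∎

### 5.4. Case IV: $\alpha=1$

The conditions are $[F]+g=0$ and $\{F\}=a^{-1}\bar k[p^*]-\frac12(g_+-g_-)$. Here $H_*=\{v\in H:\int_\Gamma[v]^2/a<\infty\}$ and $\mathcal A_*=\mathcal A_b+\mathcal A_\perp$.

The set $\mathcal L$ is dense in $H_*$. Indeed, by Lemma 3.1(i), each $v\in H_*$ extends to an element of $V$ through $v_f=(1-t)\,v_-^\varepsilon(x,t)+t\,v^\varepsilon_+(x,1-t)$. The density statement of Section 2.2 then applies.

**Theorem 5.6.** *Estimate (5.1) holds with $\gamma=1$.*

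*Proof.* For $v\in\mathcal L$, we have $\mathcal A_*(u-p^*,v)=-\sigma\mathcal A_\parallel(u,v)$. So $\|u-p^*\|_H\lesssim\sigma=\varepsilon^2$. ∎

### 5.5. Case V: $\alpha>1$

The conditions are $\mp F_\pm=g_\pm$. The fracture is impermeable, but its source flows out to the two sides in proportions determined by $\omega$. For $\beta=-1$, these Neumann data do not vanish in the limit. This situation is excluded in [10].

Here $H_*$ is the closure of $W$ in $H$, and $\mathcal A_*=\mathcal A_b$. Under (N), Lemma A.3 and Section 5.4 show that $\mathcal L$ is dense in $H$, so $H_*=H$.

**Theorem 5.7.** *Under (A) and (N), estimate (5.1) holds with $\gamma=\min\{1,\alpha-1\}$.*

*Proof.* For $v\in\mathcal L$, Lemmas 5.2 and A.3 give
$$\mathcal A_b(u-p^*,v)=-\sigma\mathcal A_\parallel(u,v)-\tau\mathcal A_\perp(u,v)\lesssim(\sigma+\tau)\|v\|_H .$$
So $\|u-p^*\|_H\lesssim\tau$. ∎

### 5.6. Bounded Measurable Conductivities

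We now drop both the regularity of $K_b,K_f$ and assumption (N). The contrast is any positive constant for which (P) holds with a fixed $C_P$.

Consider sequences $\varepsilon_i\to0$ and $\kappa_i$ such that $\sigma_i\to\sigma_*$ and $\tau_i\to\tau_*$ in $[0,\infty]$. Since $\sigma_i/\tau_i\to0$, we have $\sigma_*=0$ or $\tau_*=\infty$. Such a pair selects one of the five limit problems, with the factor $\sigma_*$ in front of $\mathcal A_\parallel$ in Case II and $\tau_*$ in front of $\mathcal A_\perp$ in Case IV. In each case, $H_*\cap W$ is dense in $H_*$.

**Lemma 5.8.** *Let $u_i$ solve (2.4) with right-hand sides $\ell_i\to\ell$ in $H^*$. Then $u_i\to p^*$ in $H$. Moreover, the triples*
$$d_i=\bigl(\nabla u_i,\ (\sigma_ia)^{1/2}\nabla_\Gamma\{u_i\},\ (\tau_i/a)^{1/2}[u_i]\bigr)$$
*form a relatively compact set in $L^2$.*

*Proof.* Let $I_i(v)=\mathcal A^0(v,v)-2\ell_i(v)$ and $I_*(v)=\mathcal A_*(v,v)-2\ell(v)$. The norms $\|u_i\|_W$ are bounded, so every weak limit point of $(u_i)$ in $H$ lies in $H_*$. Lower semicontinuity gives $\liminf I_i(u_i)\ge I_*(p^*)$. For $w\in H_*\cap W$, therefore,
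$$\limsup\|u_i-w\|_W^2\lesssim\limsup\bigl(I_i(w)-I_i(u_i)\bigr)\le I_*(w)-I_*(p^*).$$
The right-hand side tends to zero as $w\to p^*$ in $H_*$. For fixed $w$, the triples formed with $w$ in place of $u_i$ converge in $L^2$. Both claims follow. ∎

**Theorem 5.9.** *For bounded measurable $K_b,K_f$, there is a function $\theta(\varepsilon)\to0$, independent of $\kappa$ and of the sources, such that*
$$\|p-u\|_H\le\theta(\varepsilon)\bigl(\|q_b\|+|q_f|_*\bigr).$$
*In particular, in the scaling of [10], $p$ converges in $H$ to the solution of the respective limit problem for all $\alpha\in\mathbb R$ and all $\beta\ge-1$, with (A) assumed if $\alpha>1$.*

*Proof.* Given $\delta>0$, choose Lipschitz matrices $\tilde K_b,\tilde K_f$ with the same ellipticity bounds such that $E=|K-\tilde K|$ has $L^{2n}$ norm at most $\delta$. They are $\Lambda$-regular for some $\Lambda=\Lambda(\delta)$. Tildes denote the corresponding solutions.

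First let $q_f=0$. It suffices to consider sequences as above with $\|q_{b,i}\|\le1$ and $q_{b,i}$ weakly convergent in $L^2$, hence convergent in $H^*$. Let $\varrho(\delta)$ be the supremum of $\|E'd_i\|_{L^2}$ over all $i$ and all $0\le E'\le2\lambda$ with $\|E'\|_{L^{2n}}\le\delta$. The surface components of $d_i$ are viewed here as functions on $Q$. By Lemma 5.8, $\varrho(\delta)\to0$ as $\delta\to0$.

Subtracting the equations gives $\|u_i-\tilde u_i\|_W\lesssim\varrho(\delta)$ and
$$\|p_i-\tilde p_i\|_V\lesssim\|E\nabla\tilde p_i\|+\|\kappa_i^{1/2}E\,D\tilde p_{i,f}\|_h .$$
In the last term, substitute $x\mapsto\Psi_t(x)$. This increases the $L^{2n}$ norm of $E$ by at most a fixed factor. Proposition 4.1 and (4.2) then let us replace the weighted derivatives of $\tilde p_i$ by bounded multiples of $\tilde d_i$, with an error $O(\varepsilon_i\Lambda)$. Hence $\|p_i-\tilde p_i\|_V\lesssim\varrho(C\delta)+\varepsilon_i\Lambda$.

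Since $\|\tilde p_i-\tilde u_i\|_H\lesssim\varepsilon_i\Lambda$, we obtain $\limsup\|p_i-u_i\|_H\lesssim\varrho(C\delta)$. Letting $\delta\to0$ proves the claim for $q_f=0$, with some function $\theta_0$.

For general sources, Lemmas 4.2 and 3.1(ii) give
$$\|p-u\|_H\lesssim\theta_0(\varepsilon)\|q_b\|+\bigl(\varepsilon^{1/2}\Lambda+\delta+\eta^{1/2}+\theta_0(\varepsilon)\eta^{-1/2}\bigr)|q_f|_* .$$
Let $\varepsilon\to0$ and then $\delta,\eta\to0$. The last statement of the theorem follows with Lemma 5.8. ∎

### 5.7. Optimality

Let $\Omega=\{y\in\mathbb R^2:\frac12<|y|<2\}$ and $\partial_D\Omega=\partial\Omega$. Let $\Sigma$ be the unit circle, $r=\frac14$, $a_+=1$, $a_-=0$ and $K_b=K_f=I$. Assumptions (A) and (N) hold.

**Proposition 5.10.** (i) *There is a fixed bulk source such that, for every $\alpha$, we have $\|p-u\|_H\ge c_\alpha\varepsilon$ and $\|p-p^*\|_H\ge c_\alpha\varepsilon^\gamma$ for small $\varepsilon$, with $c_\alpha>0$.*

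(ii) *For $\kappa=1$, there are nonzero sources supported in the fracture with $\|p-u\|_H\gtrsim\varepsilon\|q^\varepsilon\|_{L^2(\Omega)}$.*

*Proof.* Use polar coordinates $(\rho,\vartheta)$ and sources proportional to $\cos m\vartheta$. On either side of $\Sigma$, the harmonic extension of $\cos m\vartheta$ that vanishes on $\partial\Omega$ has energy $\pi\lambda_m$, where $\lambda_m=m\coth(m\log2)$. Let $\pi L_\pm$ be the values of $\ell$ on these two extensions. Then
$$\{u\}=\frac{L_++L_-}{2\lambda_m+\sigma m^2}\cos m\vartheta,\qquad[u]=\frac{L_+-L_-}{\lambda_m+2\tau}\cos m\vartheta .\tag{5.2}$$
The same formulas hold for $p^*$, with $\sigma_*,\tau_*$ in place of $\sigma,\tau$.

(i) Take $q_b=f(\rho)\cos\vartheta$, where $0\le f\not\equiv0$ is supported in $\rho>\frac54$. Then $L_+>0=L_-$. If $\gamma<1$, (5.2) gives $\|u-p^*\|_H\gtrsim\varepsilon^\gamma$. Theorem 4.3 transfers this bound to $p-p^*$.

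It remains to prove the lower bounds of order $\varepsilon$. For $1<\rho<\frac54$, the radial factors of $u$ and $p^*$ lie in $\operatorname{span}\{\rho,\rho^{-1}\}$. That of $p$ is $c_1^\varepsilon R+c_2^\varepsilon/R$, with $R=\rho+\varepsilon(5-4\rho)$. The coefficients converge to those of $p^*$. These, say $(c_1,c_2)$, are not both zero, by the maximum principle for the radial equation. So the radial factor of $p$ differs from an element of the span by
$$\varepsilon(5-4\rho)(c_1-c_2\rho^{-2})+o(\varepsilon).$$
The leading term does not lie in the span. This gives both bounds.

(ii) Let $0\le\phi\in C_c^\infty(0,1)$ be nonzero and $m=\lceil1/\varepsilon\rceil$. Put $p^\varepsilon=\phi((\rho-1)/\varepsilon)\cos m\vartheta$ and $q^\varepsilon=-\Delta p^\varepsilon$. Then $p=0$ in the bulk and $\|q^\varepsilon\|_{L^2}\lesssim\varepsilon^{-3/2}$. Moreover,
$$L_++L_-=m^2\int\phi\bigl((\rho-1)/\varepsilon\bigr)\rho^{-1}d\rho\simeq\varepsilon^{-1}.$$
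By (5.2), $\{u\}$ has amplitude of order one. Hence $\|u\|_H\gtrsim\lambda_m^{1/2}\simeq\varepsilon^{-1/2}$. ∎

In (ii) the bulk pressure vanishes, so the error of order $\varepsilon$ is not caused by the change of coordinates. We do not claim that the exponent $\gamma/2$ in (5.1) is optimal for every $\alpha$.

## Appendix A. Geometric Background

**Lemma A.1.** *Let the data be $\Lambda$-regular. Let $Y(x,t)$ be a field on $Q$ that is tangent to $\Sigma$, measurable in $t$ and locally Lipschitz in $x$, with*
$$|Y|\lesssim ma,\qquad|\nabla_\Gamma Y|\lesssim m\Lambda,\qquad m\Lambda\le1 .$$
*Let $\Phi_t$, $0\le t\le1$, be the flow of $\zeta(s)Y(x,t)$, extended by zero. We call it a flow of size $m$.*

*Then $\Phi_t$ is bi-Lipschitz and preserves $s$. It maps $\Gamma\times(-r,r)$ onto itself and is the identity elsewhere. Moreover,*
$$\nabla\Phi_t=I+O(m\Lambda),\qquad a\circ\Phi_t=(1+O(m))\,a,\qquad\kappa\circ\Phi_t=(1+O(m\Lambda))\,\kappa,$$
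*and the first formula also holds for the tangential differential on $\Sigma$. Each of $K_b,K_f,k,S,\bar k,\bar S$ changes by $O(m\Lambda)$ under $\Phi_t$, and $\|v\circ\Phi_t-v\|\lesssim m\|\nabla v\|$ for $v\in H$. The same statements hold for $\Phi_t^{-1}$.*

*Proof.* Since $Y$ tends to zero at $\partial\Gamma$, the extended field is Lipschitz with constant $O(m\Lambda)$. By Gronwall's inequality, so is $\Phi_t-\mathrm{id}$. The field is orthogonal to $N=\nabla s$, so $s$ is preserved.

Along a trajectory, $|\dot x|\lesssim ma(x)$, and hence $|\frac{d}{dt}\log a|\lesssim m$. In particular, trajectories do not reach $\partial\Gamma$. Integrating the bounds of Definition 2.1 along trajectories gives the claims about the coefficients. Integrating $\nabla v$ along trajectories, which do not cross $\Sigma$, gives the last estimate. For the inverse, reverse time. ∎

**Lemma A.2.** (i) *If $G\in W^{1,1}_{\rm loc}(\Gamma)$ is tangent, and $\operatorname{div}_\Gamma G$ and $|G|/a$ are integrable, then $\int_\Gamma\operatorname{div}_\Gamma G=0$.*

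(ii) *Let $f$ be of class $H^1$ on both halves of $\Gamma\times(-r,r)$, vanish near $|s|=r$, and satisfy $f/a\in L^2$. Then its extension by zero lies in $H$, and its traces vanish outside $\Gamma$.*

*Proof.* The functions $\chi_i=\min\{1,(ia-1)_+\}$ have compact support in $\Gamma$ and tend to one. The products $a\nabla_\Gamma\chi_i$ are bounded and tend to zero pointwise. By dominated convergence, the identity $\int\operatorname{div}_\Gamma(\chi_iG)=0$ passes to the limit, and $\chi_if\to f$ in $H^1$. ∎

**Lemma A.3.** *Assume (N). Then $\int_\Gamma[v]^2/a\lesssim\|v\|_H^2$ for all $v\in H$. Moreover, for $\phi\in H^1_{\rm loc}(\Gamma)$ with $\Theta^2=\int_\Gamma a|\nabla_\Gamma\phi|^2<\infty$, there is $e\in H^1_0(\Omega)$ such that $\|e\|_H\lesssim\Theta$ and $\phi-e$ is constant on $\Gamma$.*

*Proof.* If $\Gamma$ has no boundary, then $a\gtrsim1$ on $\Gamma$ and both claims are standard. Otherwise,
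$$\frac1{a(x)}\lesssim\int_{\Sigma\setminus\Gamma}|x-y|^{-n}\,dy\qquad(x\in\Gamma).$$
Since $[v]$ vanishes outside $\Gamma$, the integral $\int_\Gamma[v]^2/a$ is bounded by a constant times the squared Gagliardo seminorm of $[v]$ in $H^{1/2}(\Sigma)$. This proves the first claim.

For the second, assume first that $\phi$ is bounded. Localize and flatten $\Gamma$ to $\{x_1>0\}$. The function $U(x,s)=\phi(x_1+s,x')$ on $\{x_1,s>0\}$ has trace $\phi$, and
$$\|U\|_{H^1}^2\lesssim\int x_1\bigl(\phi^2+|\nabla\phi|^2\bigr).$$
Hence $\|\phi\|_{H^{1/2}(\Gamma)}\lesssim\|\phi\|_{L^2(\Gamma)}+\Theta$. Since $H^{1/2}(\Gamma)$ embeds compactly into $L^2(\Gamma)$ and $\Gamma$ is connected, there is a constant $c$ with $\|\phi-c\|_{H^{1/2}(\Gamma)}\lesssim\Theta$. Truncation extends this bound to unbounded $\phi$. Finally, extend $\phi-c$ to $\Sigma$, lift it to $H^1(\mathbb R^n)$, and cut it off near $Z$. ∎
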